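\documentclass[12pt]{article}
\usepackage{times,fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Prof}{\mathcal{P}}
\newcommand{\FullRef}{\mathcal{F}}
\newcommand{\DiffRes}{\mathcal{D}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\UnRes}{\mathcal{U}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loss}{loss}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Aggregating Partially Resolved Trees with Few Conflicts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When polytomies stand for missing information, the natural summary of a collection of phylogenies is a fully resolved tree that contradicts as few of their resolved triplets or quartets as possible. To our knowledge, no approximation ratio sublinear in the number $n$ of taxa was known for this problem. We give a deterministic $O(\log n)$-approximation algorithm for any number of rooted or unrooted trees over the same taxa, with arbitrary polytomies. Under the Small-Set Expansion Hypothesis, no constant ratio is possible. For rooted trees with $k$ different taxon sets, we give a randomized polynomial-time algorithm that finds a supertree within a factor $O(k^3\log^3 n)$ of the optimum.

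We also answer the complexity questions of Bansal, Dong, and Fern\'andez-Baca. The median problem for their parametric distance is APX-hard for three trees and every positive value of the parameter. Their Hausdorff distance is APX-hard to compute and is not equivalent to parametric distance, but an explicit formula gives it to within a constant factor.
\end{abstract}

\section{Introduction}

Phylogenies estimated from different genes, or by different studies, seldom agree. They are also seldom complete. Poorly supported edges are contracted, which creates unresolved nodes, or \emph{polytomies}, and many taxa are absent from many of the trees. In both cases a tree is simply silent about certain relationships. A method that combines such trees should be charged for contradicting what they say, and for nothing else.

The smallest statements a tree makes are about \emph{triplets} of taxa, if it is rooted, and about \emph{quartets}, if it is not. We therefore ask for a fully resolved tree that contradicts the fewest triplets (quartets) resolved by the input trees, counted with multiplicity. We call this the \emph{minimum conflict problem}. In its unrooted form it has the same optimal solutions as the problem addressed by the widely used program ASTRAL~\cite{Mirarab14}, whose input trees are often contracted on purpose~\cite{Zhang18}.

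Bansal, Dong, and Fern\'andez-Baca~\cite{BDF} studied aggregation under a distance that charges $1$ for a contradiction and $p$ for a triplet or quartet resolved in only one of two trees. For fixed $p>0$ and a common taxon set, this distance is within a constant factor of a metric, so the best input tree is an approximate median. That argument fails at $p=0$, where only contradictions count: a completely unresolved tree is then at distance zero from all others. It also does not apply when the taxon sets differ, a case they single out as the one most applications need.

\paragraph{Our contributions.}
Our main results are polylogarithmic approximation algorithms for the minimum conflict problem. For rooted or unrooted trees over the same $n$ taxa, the ratio is $O(\log n)$, whatever the number of trees and the degrees of their nodes (Theorem~\ref{thm:consensus}). The proof rests on a local-to-global principle. Suppose a set $F$ of triplet trees satisfies two conditions that involve at most five taxa at a time. Then one can build a tree whose number of conflicts is at most a constant times the number of input triplets missing from $F$. A good set $F$ is found by solving a linear program and then $n$ independent clustering problems, one for each taxon.

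For rooted trees with $k$ different taxon sets, the ratio is $O(k^3\log^3 n)$, and the running time is polynomial even when $k$ is large (Theorem~\ref{thm:supertree}). The same holds for unrooted trees if a constant fraction of the taxa occur in all of them. In particular, a supertree of any fixed number of rooted trees can be found with a polylogarithmic guarantee.

The ratios cannot be made constant under the Small-Set Expansion Hypothesis, even for a single taxon set (Theorem~\ref{thm:sse}). Thus the case $p=0$ is harder than every fixed $p>0$.

Finally, we settle three questions from~\cite{BDF}. The parametric median problem is APX-hard for three trees and every $p\in(0,1]$ (Theorem~\ref{thm:median}). Hausdorff triplet and quartet distances are APX-hard to compute (Theorem~\ref{thm:haus-hard}). They are not equivalent to parametric distance (Proposition~\ref{prop:inequiv}), but adding one explicit term to parametric distance restores equivalence for all pairs of trees (Theorem~\ref{thm:haus}).

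\paragraph{Related work.}
Lafond and Scornavacca~\cite{LS19} proved that triplet and quartet consensus are NP-hard for an unbounded number of fully resolved trees. Together with~\cite{BDF}, this gives NP-hardness of the parametric median for $p\ge 2/3$. They also observed that ASTRAL inherits the factor $2$ of~\cite{BDF} on fully resolved inputs. Maximizing the number of agreements has an approximation scheme on complete sets of quartets~\cite{JKL01}, but this does not bound the number of conflicts when that number is small.

One can decide in polynomial time whether rooted trees have a supertree without conflicts~\cite{Aho81}; for unrooted trees this is NP-complete~\cite{Steel92}. When conflicts are unavoidable, cut-based heuristics are common~\cite{SS00,SR06}. The best guarantee we know of is the factor $n-2$ for an arbitrary set of triplets; see~\cite{BGJ10}. Arbitrary sets of triplets are hard to approximate within $2^{\log^{1-\varepsilon}n}$ under a standard complexity assumption~\cite{CDW13}, so a polylogarithmic dependence on $k$ in our supertree bound is not to be expected.

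If every input tree has a single nontrivial cluster, of size two, the minimum conflict problem is Dasgupta's hierarchical clustering problem~\cite{Das16} with the objective shifted by a constant. Dasgupta's problem has $O(\log n)$ and $O(\sqrt{\log n})$ approximations~\cite{RP16,CC17}. These do not cover larger clusters, which also prescribe the order in which subtrees branch off.

Several of our tools come from rank aggregation. Random pivots were introduced there by Ailon, Charikar, and Newman~\cite{ACN08}, extended to partial rankings by Ailon~\cite{Ailon10}, and derandomized by van Zuylen and Williamson~\cite{vZW09}. Lemma~\ref{lem:score} is a weighted variant of the analysis of ordering by wins due to Coppersmith, Fleischer, and Rudra~\cite{CFR10}. Rooting at a taxon with few errors is used in~\cite{WYL06}, and padding with large outgroups in~\cite{LS19}.

\paragraph{Organization of the paper.}
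Section~\ref{sec:prelim} fixes notation and recalls two decomposition lemmas. Section~\ref{sec:conflicts} defines the problem and states the main theorems. They are proved in Sections~\ref{sec:consensus} and~\ref{sec:supertree}. Section~\ref{sec:hard} contains the hardness results for aggregation, and Section~\ref{sec:haus} treats Hausdorff distance.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Phylogenies.}
The leaves of a phylogeny are identified with taxa. Internal nodes have at least two children in the rooted case, and degree at least three in the unrooted case. The tree is \emph{fully resolved} if equality holds at every internal node, and it is a \emph{fan} if it has one internal node. We write $T|X$ for the restriction of $T$ to a set $X$ of taxa, and $\FullRef(T)$ for the set of fully resolved trees from which $T$ arises by contracting edges.

A \emph{cluster} of a rooted tree is the set of leaves below a node. Two clusters are either nested or disjoint. A rooted tree $T$ \emph{displays} the triplet tree $ab|c$ if some cluster contains $a$ and $b$ but not the leaf $c$. The set of triplet trees it displays is $\tr(T)$. An unrooted tree displays the quartet tree $ab|cd$ if some edge separates $a,b$ from $c,d$. To treat both cases at once, we put $q=3$ for rooted trees and $q=4$ for unrooted trees, and speak of \emph{$q$-sets} of taxa.

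\paragraph{Distances.}
We use the notation of~\cite{BDF}. For trees $T_1,T_2$ over the same taxa, $\DiffRes$ is the family of $q$-sets resolved differently in the two trees, $\Res_j$ is the family resolved only in $T_j$, and $\UnRes$ is the family resolved in neither. The \emph{parametric distance} is $d^{(p)}=|\DiffRes|+p(|\Res_1|+|\Res_2|)$. On fully resolved trees it does not depend on $p$, and we write $d$. The \emph{Hausdorff distance} is $\dH=\max\{H_{12},H_{21}\}$, where
\[
H_{ij}=\max_{t_i\in\FullRef(T_i)}\ \min_{t_j\in\FullRef(T_j)} d(t_i,t_j).
\]

\paragraph{Decompositions.}
A \emph{quasi-metric} is a nonnegative function $\delta$ on ordered pairs with $\delta(a,a)=0$ and $\delta(a,c)\le\delta(a,b)+\delta(b,c)$. A \emph{pseudometric} is a symmetric quasi-metric. The first lemma is the standard region-growing theorem.

\begin{lemma}[\cite{GVY96}]\label{lem:region}
Given a pseudometric $y$ on at most $n$ points, nonnegative weights $w$ on pairs, and $\Delta>0$, one can find in deterministic polynomial time a partition into blocks of diameter at most $\Delta$ such that the separated pairs have total weight $O(\Delta^{-1}\log n)\sum_{\{a,b\}} w(a,b)\,y(a,b)$.
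\end{lemma}

The second is a directed low-diameter decomposition~\cite{BNW22,Li25}. We include a proof, by the random-order method of~\cite{CKR05}, of the form we need.

\begin{lemma}\label{lem:ldd}
Given a quasi-metric $\delta$ on a set $V$ of at most $n$ points and $\Delta>0$, one can sample in polynomial time a map $\ell\colon V\to\{1,2,\dots\}$ such that, for all $a,b$,
\begin{enumerate}[(i)]
\item $\ell(a)=\ell(b)$ implies $\delta(a,b)\le\Delta$, and
\item $\Pr[\ell(a)>\ell(b)]\le\lambda\,\delta(a,b)/\Delta$, where $\lambda=O(\log^2 n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B^+(o,r)=\{a:\delta(o,a)\le r\}$ and $B^-(o,r)=\{a:\delta(a,o)\le r\}$. Call $(o,\pm)$ \emph{light} if $|B^\pm(o,\Delta/2)|\le|V|/2$. Choose $r\in[0,\Delta/2]$ uniformly and scan the light pairs in random order. For each, remove the remaining points of $B^\pm(o,r)$ as a group. Place the group above all points still remaining if the sign is $+$, and below them if it is $-$. Order each group recursively. The points never removed receive one common value. If $a,b$ are such points, neither $(a,+)$ nor $(b,-)$ is light. So $B^+(a,\Delta/2)$ meets $B^-(b,\Delta/2)$, which gives (i).

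A call puts $a$ above $b$ only if the first ball containing either of them is a $+$ ball containing only $a$, or a $-$ ball containing only $b$. Sort the light pairs $(o,+)$ by $\delta(o,a)$. The $j$th can be responsible only if $\delta(o,a)\le r<\delta(o,b)$ and it is scanned first among the first $j$. This has probability at most $2\delta(a,b)/(j\Delta)$. The $-$ balls are symmetric. Summing over $j$ and over the at most $1+\log_2 n$ nested calls gives (ii).
\end{proof}

\section{Conflicts between phylogenies}\label{sec:conflicts}

A \emph{profile} $\Prof$ is a list of phylogenies, all rooted or all unrooted. Let $S$ be the union of their leaf sets, let $n=|S|$, and let $k$ be the number of \emph{distinct} leaf sets. For a fully resolved tree $t$ over $S$, let $\cf(t,T)$ be the number of triplet (quartet) trees displayed by $T$ but not by $t$. The \emph{minimum conflict problem} is to minimize
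\[
\cf(t,\Prof)=\sum_{T\in\Prof}\cf(t,T).
\]
The minimum is denoted by $\OPT$. The following are the main results of the paper.

\begin{theorem}\label{thm:consensus}
For profiles of rooted or unrooted trees over the same $n$ taxa, a fully resolved tree $t$ with $\cf(t,\Prof)=O(\log n)\cdot\OPT$ can be found in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{thm:supertree}
For profiles of rooted trees with $k$ distinct leaf sets, there is a randomized algorithm, with running time polynomial in the size of the profile, that with high probability returns a fully resolved tree $t$ with $\cf(t,\Prof)=O(k^3\log^3 n)\cdot\OPT$. For unrooted trees that have $z\ge1$ taxa in common, the same holds with an additional factor $n/z$.
\end{theorem}

If $T$ has leaf set $Y$, then $d^{(p)}(t|Y,T)$ equals $\cf(t,T)$ plus $p$ times the number of $q$-sets unresolved in $T$. The second term does not depend on $t$. Hence the tree returned is also an approximate fully resolved median, with the same ratio, for all $p\in[0,1]$ at once.

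We first dispose of the unrooted case. For an unrooted tree $T$ with leaf $r$, let $T^r$ be obtained by deleting $r$ and rooting at its neighbor. Then $T^r$ displays $ab|c$ exactly when $T$ displays $ab|cr$.

\begin{lemma}\label{lem:unrooted}
If $r$ is a leaf of $T$, then $\cf(t,T)\le n\cf(t^r,T^r)$. Consequently, an $\alpha$-approximation for rooted profiles gives a $4\alpha n/z$-approximation for unrooted profiles with $z\geq 1$ common taxa and the same value of $k$.
\end{lemma}

\begin{proof}
It suffices to show that every conflicting quartet contains a triplet on which $t^r$ conflicts with $T^r$. This is clear if the quartet contains $r$. Otherwise, let an edge of $T$ separate $a,b$ from $c,d$, with $r$ on the side of $c,d$. Then $T^r$ displays $ab|c$ and $ab|d$. If $t^r$ displayed both, $t$ would display $ab|cd$.

Let $t_*$ be an optimal unrooted tree. Summing $\sum_T\cf(t_*^r,T^r)$ over the common taxa $r$ counts each conflict of $t_*$ at most four times. So one of the $z$ rooted profiles has optimum at most $4\,\OPT/z$. Solve all of them, reattach $r$ at the root, and keep the best tree.
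\end{proof}

Both rooted algorithms work from the top down. A call on $X\subseteq S$, with $|X|\ge2$, chooses an ordered partition $B_0,\dots,B_m$ of $X$ with $m\ge1$ and builds a tree on each part recursively. It returns the \emph{stack} of these trees: join $B_0$ and $B_1$ under a new root, join the result with $B_2$, and so on. Let $\rho(a)$ be the index of the part containing $a$. A triplet in $X$ is \emph{split} if it is not contained in one part. For a split triplet,
\begin{equation}\label{eq:stack}
\text{the stack displays } ab|c \iff \rho(a)=\rho(b)\ \text{ or }\ \rho(c)>\max\{\rho(a),\rho(b)\}.
\end{equation}
The \emph{cost} of the ordered partition is the number of conflicts with $\Prof$ on split triplets. By~\eqref{eq:stack}, it does not depend on the recursive calls. Every triplet is split in exactly one call, so the number of conflicts of the output is the sum of the costs of all calls.

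\section{Aggregating trees over the same taxa}\label{sec:consensus}

In this section all trees are rooted and have leaf set $S$. A set $F$ of resolved triplet trees over $S$ is \emph{coherent} if the following hold for every $v\in S$.
\begin{description}
\item[(C1)] The relation ``$a=b$ or $ab|v\in F$'' is an equivalence relation on $S\setminus\{v\}$. Its classes are the \emph{$v$-blocks}.
\item[(C2)] For $v$-blocks $B,B'$, write $B\prec_v B'$ if $va|c\in F$ for some $a\in B$ and $c\in B'$. Then $B\prec_v B'$ and $B'\prec_v B$ never both hold, even if $B=B'$.
\end{description}
If $F=\tr(T)$, the $v$-blocks are the subtrees hanging off the path from $v$ to the root, and $\prec_v$ compares their heights. A general coherent set may be incomplete, and $\prec_v$ may have long cycles. Put
\[
\mathrm{miss}(F)=\sum_{T\in\Prof}|\tr(T)\setminus F|.
\]
Theorem~\ref{thm:consensus} follows from the next two results.

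\begin{proposition}\label{prop:find}
A coherent set $F$ with $\mathrm{miss}(F)=O(\log n)\cdot\OPT$ can be found in deterministic polynomial time.
\end{proposition}

\begin{theorem}\label{thm:local}
Given a coherent set $F$, one can find in deterministic polynomial time a fully resolved tree $t$ with $\cf(t,\Prof)\le194\cdot\mathrm{miss}(F)$.
\end{theorem}

\subsection{Finding a coherent set}

\begin{proof}[Proof of Proposition~\ref{prop:find}]
Let $w(\tau)$ be the number of input trees that display the triplet tree $\tau$. Take a variable $x(\tau)\in[0,1]$ for each $\tau$, and minimize $\sum_\tau w(\tau)(1-x(\tau))$ subject to the following constraints, for all distinct $v,a,b,c$:
\begin{align}
1&\ge x(ab|c)+x(ac|b)+x(bc|a),\label{lp1}\\
x(ac|v)&\ge x(ab|v)+x(bc|v)-1,\label{lp2}\\
x(vb|c)&\ge x(va|c)+x(ab|v)-1,\label{lp3}\\
x(va|b)&\ge x(va|c)+x(bc|v)-1.\label{lp4}
\end{align}
The indicator vector of $\tr(t)$ is feasible for every tree $t$. Indeed, suppose $t$ displays both triplet trees on the right of a constraint, and take a witnessing cluster for each. In~\eqref{lp2} the two clusters are nested, in~\eqref{lp3} the second lies inside the first, and in~\eqref{lp4} they are disjoint. In each case the left side equals $1$. So the optimum of the program is at most $\OPT$.

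Let $x$ be optimal. By~\eqref{lp2}, $y_v(a,b)=1-x(ab|v)$, with $y_v(a,a)=0$, is a pseudometric on $S\setminus\{v\}$. For each $v$, apply Lemma~\ref{lem:region} to $y_v$ with weights $w(ab|v)$ and $\Delta=1/5$. Let $F$ contain $ab|v$ whenever $a$ and $b$ share a block of the partition for $v$. Then (C1) holds, $\mathrm{miss}(F)=O(\log n)\cdot\OPT$, and $x(\tau)\ge4/5$ for all $\tau\in F$.

To check (C2), let $va|c\in F$ with $a\in B$ and $c\in B'$. If $B=B'$, then $ac|v\in F$, contradicting~\eqref{lp1}. Otherwise take any $a'\in B$ and $c'\in B'$. By~\eqref{lp3}, $x(va'|c)\ge3/5$, and then by~\eqref{lp4}, $x(va'|c')\ge2/5$. By~\eqref{lp1}, $x(vc'|a')\le3/5$, so $vc'|a'\notin F$.
\end{proof}

\subsection{Ordering by scores}

A \emph{comparison function} on a finite set $V$ is a map $h\colon V\times V\to[0,1]$ with $h(a,b)+h(b,a)=1$ for all $a,b$, including $a=b$. The \emph{score} of $a$ is $s(a)=\sum_{z\in V}h(z,a)$. For $A\subseteq V$, the values of $h$ on $A\times A$ add up to $|A|^2/2$. Hence, for every $\mu\ge0$,
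\begin{equation}\label{eq:score}
\sum_{a\in A}s(a)\ge|A|^2/2\qquad\text{and}\qquad|\{a:s(a)\le\mu\}|\le2\mu.
\end{equation}
A \emph{bucket order} $<$ is given by an ordered partition of $V$, with $a<c$ when the bucket of $a$ precedes that of $c$. The next lemma says that sorting by score is nearly as faithful to every bucket order as $h$ itself, even when errors are weighted by score.

\begin{lemma}\label{lem:score}
For a bucket order $<$ on $V$, let
\[
I=\{(a,c):a<c,\ s(a)\ge s(c)\}\qquad\text{and}\qquad M=\{(a,c):a<c,\ h(a,c)<1\}.
\]
Then $\sum_{(a,c)\in I}s(a)\le48\sum_{(a,c)\in M}\max\{s(a),s(c)\}$.
\end{lemma}

\begin{proof}
Let $e(a)$ be the number of pairs of $M$ that contain $a$. Change $h$ on these pairs to obtain a comparison function $h'$ with $h'(a,c)=1$ whenever $a<c$. Its scores $g$ satisfy $|g(a)-s(a)|\le e(a)$.

Fix $a$, and let $L$ be the union of the buckets up to and including that of $a$. Then $g(a)\le|L|$. For $c\notin L$, the score $g(c)$ is $|L|$ plus the score of $c$ under the restriction of $h'$ to $V\setminus L$. Thus $g(c)\ge g(a)$, and by~\eqref{eq:score} at most $2\mu$ elements $c>a$ have $g(c)-g(a)\le\mu$. Reversing $<$ and $h'$ shows likewise that, for fixed $c$, at most $2\mu$ elements $a<c$ have $g(c)-g(a)\le\mu$.

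Every $(a,c)\in I$ has $g(c)-g(a)\le e(a)+e(c)$. Assign the pair to a member with the larger value of $e$. An element $u$ then receives at most $4e(u)$ pairs $(u,c)$ and at most $4e(u)$ pairs $(a,u)$. For the latter,
\[
s(a)\le g(a)+e(a)\le g(u)+e(u)\le s(u)+2e(u).
\]
So the pairs assigned to $u$ contribute at most $8e(u)s(u)+8e(u)^2$.

Let $W(u)$ be the sum of $\max\{s(a),s(c)\}$ over the pairs of $M$ containing $u$. Then $W(u)\ge e(u)s(u)$. Applying~\eqref{eq:score} to the $e(u)$ partners of $u$ gives $W(u)\ge e(u)^2/2$. The contribution of $u$ is therefore at most $24W(u)$. Summing over $u$ counts each pair of $M$ twice.
\end{proof}

\subsection{From a coherent set to a tree}

Fix a coherent set $F$ and a set $X\subseteq S$ with $|X|\ge2$. Each \emph{pivot} $v\in X$ defines an ordered partition of $X$, as follows.
\begin{description}
\item[\textsc{Pivot}$(X,v)$:] The parts are $\{v\}$ and the nonempty intersections of $X$ with the $v$-blocks. For $a,c\in X$, put $h_v(a,c)=1$ and $h_v(c,a)=0$ if $a=v\ne c$, or if the $v$-blocks of $a$ and $c$ are related by $\prec_v$ in this order. Give all other pairs the value $1/2$. By (C2), $h_v$ is a comparison function on $X$. Its scores $s_v$ are constant on each part, and $v$ has the unique smallest score. Order the parts by nondecreasing score.
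\end{description}
For a triplet $Z\subseteq X$, let $\sigma(Z)$ be the number of pivots in $X$ whose partition splits $Z$. For a triplet tree $\tau$ on $Z$, we also write $\sigma(\tau)$. The following bound links the damage done by an error at one pivot to the number of pivots that would split its triplet.

\begin{lemma}\label{lem:sigma}
If a triplet $Z\subseteq X$ contains the distinct taxa $v$ and $a$, then $s_v(a)\le\sigma(Z)$.
\end{lemma}

\begin{proof}
Suppose the pivot $z$ does not split $Z$. Then $z\notin Z$, and $v$ and $a$ lie in one $z$-block. Thus $va|z\in F$, which gives $h_v(z,a)=0$. So only pivots that split $Z$ contribute to $s_v(a)$, and each contributes at most $1$.
\end{proof}

\begin{lemma}\label{lem:pivot}
For a tree $T$, let $c_v(T)$ be the number of triplet trees of $T|X$ that are split by \textsc{Pivot}$(X,v)$ and not displayed by its stack. Then
\[
\sum_{v\in X}c_v(T)\le194\sum_{\tau\in\tr(T|X)\setminus F}\sigma(\tau).
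\]
\end{lemma}

\begin{proof}
Fix $v$, and write $N=\tr(T|X)\setminus F$. By~\eqref{eq:score}, for every $a\in X$,
\begin{equation}\label{eq:pos}
|\{z\in X:\rho(z)\le\rho(a)\}|\le2s_v(a).
\end{equation}
Let $ab|c$ be counted in $c_v(T)$. By~\eqref{eq:stack}, we can name $a$ and $b$ so that $\rho(b)<\rho(a)$ and $\rho(c)\le\rho(a)$. In particular, $a\ne v$. Let $K$ be the smallest cluster of $T$ containing $a$ and $b$, so that $c\notin K$.

\emph{Case 1: $v\notin K$.} Then $T$ displays $ab|v$. As $a$ and $b$ lie in different parts, $ab|v\in N$. Given $a$ and $b$, there are at most $2s_v(a)\le2\sigma(ab|v)$ choices of $c$, by~\eqref{eq:pos} and Lemma~\ref{lem:sigma}. This case contributes at most $2\sum_{ab|v\in N}\sigma(ab|v)$.

\emph{Case 2: $v\in K$.} For $u,u'\in X$, write $u<u'$ if some cluster of $T$ contains $v$ and $u$ but not $u'$. The clusters containing $v$ form a chain, so this is a bucket order. Define $I$ and $M$ as in Lemma~\ref{lem:score}, using $h_v$. We have $a<c$ and $s_v(a)\ge s_v(c)$, so $(a,c)\in I$. Given $a$ and $c$, there are at most $2s_v(a)$ choices of $b$, by~\eqref{eq:pos}. So this case contributes at most $96\sum_{(u,u')\in M}\max\{s_v(u),s_v(u')\}$. If $(u,u')\in M$, then $u\ne v$, the tree $T$ displays $vu|u'$, and $vu|u'\notin F$. By Lemma~\ref{lem:sigma}, the contribution is at most $96\sum_{vu|u'\in N}\sigma(vu|u')$.

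Now sum over $v$. Each $\tau\in N$ occurs once in the bound for Case~1 and twice in the bound for Case~2. Its total coefficient is $2+2\cdot96=194$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $m_v$ be the number of pairs $(T,\tau)$ with $T\in\Prof$ and $\tau\in\tr(T|X)\setminus F$ such that the pivot $v$ splits $\tau$. Summing Lemma~\ref{lem:pivot} over $\Prof$ gives
\[
\sum_{v\in X}\sum_{T\in\Prof}c_v(T)\le194\sum_{v\in X}m_v.
\]
Hence, for some $v$, the cost of \textsc{Pivot}$(X,v)$ is at most $194\,m_v$. Both quantities are computable in polynomial time. Use this pivot and recurse on the parts, starting from $X=S$. Each triplet is split in exactly one call, so the chosen values $m_v$ add up to $\mathrm{miss}(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consensus}]
For rooted trees, combine Proposition~\ref{prop:find} and Theorem~\ref{thm:local}. For unrooted trees, apply Lemma~\ref{lem:unrooted} with $z=n$.
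\end{proof}

\section{Aggregating trees over different taxa}\label{sec:supertree}

We now let the rooted input trees have leaf sets among $Y_1,\dots,Y_k$. A single pivot no longer suffices, since a tree that lacks the pivot says nothing about it. We use one pivot for each leaf set, and a linear program to reconcile what is seen from these pivots.

Fix an optimal tree $t_*$ and a set $X\subseteq S$ with $|X|\ge2$. Let $\OPT(X)$ be the number of conflicts of $t_*$ on triplets inside $X$. Put $X_i=X\cap Y_i$. Within a call we ignore the indices with $X_i=\emptyset$, and we assume $X_1\ne\emptyset$. Progress is measured by
\[
\loss(B)=\sum_i\Bigl(1-\frac{|B\cap X_i|}{|X_i|}\Bigr),\qquad B\subseteq X.
\]
Note that $\loss(X)=0$. Also $\loss(\{a\})\ge1/2$ for all $a\in X$, because some $X_i$ contains a taxon other than $a$. Theorem~\ref{thm:supertree} rests on the following step.

\begin{proposition}\label{prop:step}
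One can sample in polynomial time an ordered partition of $X$ in which every part has loss at least $1/4$. With probability at least $1/4$, its cost is $O(k^2\log^2 n)\cdot\OPT(X)$.
\end{proposition}

\subsection{The linear program}

Choose pivots $v_i\in X_i$ uniformly and independently. Each input tree $T$, with leaf set $Y_i$ say, generates the following constraints, each of weight $|X_i|$:
\begin{itemize}
\item a \emph{tie} $\{a,b\}$ for each $ab|v_i\in\tr(T|X_i)$;
\item a \emph{precedence} $(i,a,c)$ for each $v_ia|c\in\tr(T|X_i)$.
\end{itemize}
A \emph{layout} is a partition of $X$ in which each part has a nonnegative integer \emph{level}, and the parts containing pivots have level $0$. Write $\ell(a)$ for the level of the part containing $a$. The layout \emph{respects} a tie if $a$ and $b$ share a part. It respects a precedence $(i,a,c)$ if $a$ shares a part with $v_i$, or if $\ell(a)<\ell(c)$. We turn a layout into an ordered partition by sorting the parts by level, arbitrarily within a level.

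\begin{lemma}\label{lem:layout}
The cost of a layout is at most the total weight of the constraints it does not respect.
\end{lemma}

\begin{proof}
Let $T$ have leaf set $Y_i$, and let $ab|c\in\tr(T|X_i)$ be split and not displayed by the stack. By~\eqref{eq:stack}, $a$ and $b$ lie in different parts. Let $K$ be the smallest cluster of $T$ containing them. If $v_i\notin K$, then $T$ generates the tie $\{a,b\}$, which is not respected.

If $v_i\in K$, then $T$ generates the precedence $(i,a,c)$ unless $a=v_i$, and $(i,b,c)$ unless $b=v_i$. Suppose those generated are respected. Then each of $a,b$ shares a part with $v_i$ or has lower level than $c$. They cannot both share a part with $v_i$, so $\ell(c)>0$. Hence both have lower level than $c$, contradicting~\eqref{eq:stack}.

In either case, $T$ generates a constraint that is not respected and names two of $a,b,c$. There are at most $|X_i|$ choices for the third taxon.
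\end{proof}

The variables of the program form a pseudometric $y$ and a quasi-metric $\delta$ on $X$. They relax the statements ``$a$ and $b$ lie in different parts'' and ``$\ell(a)>\ell(b)$''. We require, for all $a,b\in X$ and all $j$,
\begin{equation}\label{eq:lpB}
\delta(a,b)\le y(a,b)\le1,\qquad\delta(v_j,a)=0,\qquad\sum_i\frac1{|X_i|}\sum_{u\in X_i}y(a,u)\ge\frac12.
\end{equation}
The \emph{penalty} of a tie $\{a,b\}$ is $y(a,b)$. The penalty of a precedence $(i,a,c)$ is
\[
\max\{\delta(a,c),\ y(a,v_i)-\delta(c,a)\}.
\]
Minimizing the weighted sum of the penalties is a linear program of polynomial size; let $\Lambda$ be its value. It is feasible, as one sees by taking $\delta=0$ and $y(a,b)=1$ for $a\ne b$.

\begin{lemma}\label{lem:value}
There is an event $G$, depending only on the pivots, with $\Pr[G]\ge1/2$ and $E[\Lambda\cdot\mathbf 1_G]\le3\,\OPT(X)$.
\end{lemma}

\begin{proof}
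Let $K$ be a minimal cluster of $t_*|X$ with $\loss(K)<1/2$. It is not a singleton. Let $G$ be the event that all pivots lie in $K$. By the union bound, $\Pr[G]\ge1-\loss(K)\ge1/2$.

Assume $G$. Form a layout whose parts of level $0$ are the two child clusters of $K$. The subtrees hanging off the path from $K$ to the root are the parts of levels $1,2,\dots$, in ascending order. Every part has loss at least $1/2$. For the children this follows from minimality, and the other parts contain less than half of $X_1$. So the $0/1$ functions $y$ and $\delta$ of this layout satisfy~\eqref{eq:lpB}, and all penalties are at most $1$.

If $a$ and $b$ lie in different parts, the smallest cluster of $t_*|X$ containing them is the union of the parts of level at most $\max\{\ell(a),\ell(b)\}$, and it contains $K$. Hence, if $t_*$ displays $ab|v_i$, then $y(a,b)=0$. If $t_*$ displays $v_ia|c$, then either $a$ shares a part with $v_i$ or $\ell(c)>\ell(a)$. In both cases the precedence has penalty $0$.

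So, on $G$, the value $\Lambda$ is at most the weight of the constraints whose triplet trees $t_*$ does not display. A given conflict of $t_*$ inside $X$, with a tree on $Y_i$, yields such a constraint exactly when it contains $v_i$. This has probability $3/|X_i|$, and the weight is $|X_i|$.
\end{proof}

\subsection{Rounding}

Let $(y,\delta)$ be optimal. Put $\theta=1/(64k^2)$ and $\eta(a)=\delta(a,v_1)$. From~\eqref{eq:lpB} and the triangle inequality,
\begin{equation}\label{eq:eta}
\eta(a)-\eta(b)\le\delta(a,b)\le\eta(a)\qquad\text{and}\qquad\eta(a)\le y(a,v_i).
\end{equation}
We construct a layout in three steps.
\begin{enumerate}
\item In the complete graph on $X$ with lengths $y$, reset to zero every edge that is incident with a pivot and has length at most $4\theta$. Let $y'$ be the resulting shortest-path pseudometric. Apply Lemma~\ref{lem:ldd} to $y'$ with $\Delta=1/(8k)$, and call the resulting classes \emph{cells}.
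\item Choose $\theta'\in[2\theta,3\theta]$ uniformly. Give level $0$ to all $a$ with $\eta(a)\le\theta'$; this includes the pivots. Give positive levels to the other taxa by applying Lemma~\ref{lem:ldd} to $\delta$ with $\Delta=\theta$.
\item Two taxa share a part if they have the same cell and the same level.
\end{enumerate}

\begin{lemma}\label{lem:round}
Every part has loss at least $1/4$. The probability that a constraint is not respected is at most $O(k^2\log^2 n)$ times its penalty.
\end{lemma}

\begin{proof}
A simple path has at most $2k$ edges incident with pivots. Hence $y\le y'+8k\theta=y'+1/(8k)$, and every cell has $y$-diameter at most $1/(4k)$. For a part $B$ and $a\in B$, the last condition of~\eqref{eq:lpB} now gives $1/2\le\loss(B)+k/(4k)$. This is the first claim.

If $\ell(a)>\ell(b)$, then either $\eta(b)\le\theta'<\eta(a)$, or Lemma~\ref{lem:ldd} placed $a$ above $b$ in Step~2. By~\eqref{eq:eta},
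\begin{equation}\label{eq:level}
\Pr[\ell(a)>\ell(b)]\le(1+\lambda)\,\delta(a,b)/\theta.
\end{equation}
Also, $a$ and $b$ lie in different cells with probability at most $16k\lambda\,y'(a,b)$. Since $y'\le y$ and $\delta\le y$, the second claim follows for ties.

Consider a precedence $(i,a,c)$ with penalty $\xi$. If $\xi\ge\theta$, the claim is trivial, so let $\xi<\theta$. By~\eqref{eq:level}, $\ell(a)>\ell(c)$ has probability at most $(1+\lambda)\xi/\theta$. It remains to show that the precedence is respected when $\ell(a)=\ell(c)$. Recall that $y(a,v_i)<\delta(c,a)+\theta$.

If the common level were positive, then $\delta(c,a)\le\theta$, so $\eta(a)\le y(a,v_i)<2\theta$. This would give $\ell(a)=0$, a contradiction. So the common level is $0$. Then $\delta(c,a)\le\eta(c)\le3\theta$, so $y(a,v_i)<4\theta$ and $y'(a,v_i)=0$. Thus $a$ and $v_i$ share a cell with probability one, and therefore a part.
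\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
By Lemmas~\ref{lem:layout} and~\ref{lem:round}, the expected cost for given pivots is $O(k^2\log^2 n)\,\Lambda$. By Lemma~\ref{lem:value}, $A=E[\mathrm{cost}\cdot\mathbf 1_G]$ is $O(k^2\log^2 n)\,\OPT(X)$. By Markov's inequality, with probability at least $1/2-1/4$, the event $G$ holds and the cost is at most $4A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:supertree}]
In each call, run Proposition~\ref{prop:step} independently $O(\log n)$ times and keep the cheapest partition. It has at least two parts, since $\loss(X)=0$. There are fewer than $n$ calls, so with probability at least $1-1/n$ every call has cost $O(k^2\log^2 n)\,\OPT(X)$.

Let $\psi(X)$ be the sum of $1+\ln|X\cap Y_i|$ over the nonempty sets $X\cap Y_i$. Since $-\ln x\ge1-x$, every part $B$ of $X$ satisfies $\psi(X)-\psi(B)\ge\loss(B)\ge1/4$. The recursion therefore has depth at most $4k(1+\ln n)$. The sets at any one depth are disjoint, so their values $\OPT(X)$ add up to at most $\OPT$. The total cost is $O(k^3\log^3 n)\,\OPT$. The unrooted statement follows from Lemma~\ref{lem:unrooted}.
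\end{proof}

\section{Hardness of aggregation}\label{sec:hard}

\begin{theorem}\label{thm:sse}
Under the Small-Set Expansion Hypothesis, it is NP-hard to approximate the minimum conflict problem within any constant factor. This holds for rooted and for unrooted trees over a single taxon set.
\end{theorem}

\begin{proof}
Dasgupta's cost of a tree $t$ on the vertices of a graph $(V,E)$ is the sum, over $ab\in E$, of the size of the smallest cluster containing $a$ and $b$. Its minimum is attained by a fully resolved tree. Under the hypothesis, it is NP-hard to approximate within any constant factor~\cite{CC17,RP16}. For each edge $ab$, take the rooted tree whose only nontrivial cluster is $\{a,b\}$. Then Dasgupta's cost is $\cf(t,\Prof)+2|E|$, so an $\alpha$-approximation for conflicts is an $\alpha$-approximation for that cost.

For the unrooted case, take a rooted profile over $S$ and a set $Z$ of $n$ new taxa. Form $T^+$ by joining the root of each input tree $T$ to the center of a fan on $Z$. If a rooted tree $t$ is extended in the same way, with $Z$ resolved arbitrarily, it has no conflict with $T^+$ on quartets with two or more taxa in $Z$. It has $n\cf(t,T)$ conflicts on quartets with one such taxon. By the proof of Lemma~\ref{lem:unrooted}, it has at most $n\cf(t,T)$ on the rest. Conversely, any unrooted $t$ satisfies $\cf(t,T^+)\ge\sum_{z\in Z}\cf(t^z|S,T)$. Taking the best $z$ turns an unrooted $\alpha$-approximation into a rooted $2\alpha$-approximation.
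\end{proof}

The \emph{median problem} of~\cite{BDF} asks for a tree $T$, fully resolved or not, that minimizes the sum $d^{(p)}(T,\Prof)$ of its distances to trees over the same taxa.

\begin{theorem}\label{thm:median}
For every fixed $p\in(0,1]$, the median problem for parametric triplet or quartet distance is APX-hard, even for three input trees.
\end{theorem}

\begin{proof}
In consensus clustering, one is given partitions $\pi_1,\pi_2,\pi_3$ of a set $V$. One seeks a partition $\pi$ minimizing $c(\pi)$, the sum over $j$ of the number of pairs that share a block in exactly one of $\pi,\pi_j$. This is APX-hard~\cite{BDDJ08}. We may assume that the optimum is at least $1$.

Let $Z$ be a set of $M$ new taxa, and put $N=\binom M{q-2}$. The tree $T(\pi)$ has a central node, which is the root if $q=3$. Attached to it are the taxa of $Z$ and, for each block of $\pi$, a fan or single leaf on that block. The profile is $T(\pi_1),T(\pi_2),T(\pi_3)$. A $q$-set with at least $q-1$ taxa in $Z$ is unresolved in all these trees. For $W\subseteq Z$ of size $q-2$, the set $\{a,b\}\cup W$ is resolved in $T(\pi)$ as $ab|W$ if $a,b$ share a block, and is unresolved otherwise. Therefore
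\[
d^{(p)}(T(\pi),\Prof)\le pN\,c(\pi)+O(|V|^qM^{q-3}).
\]
Conversely, for any tree $T$ and any such $W$, the relation ``$a=b$ or $T$ displays $ab|W$'' is an equivalence relation on $V$. Let $\pi_W$ be its partition. Whenever $\pi_W$ and $\pi_j$ disagree on $\{a,b\}$, the set $\{a,b\}\cup W$ contributes at least $p$ to $d^{(p)}(T,T(\pi_j))$. So $d^{(p)}(T,\Prof)\ge pN\min_Wc(\pi_W)$.

For fixed $\varepsilon>0$, a polynomially large $M$ makes the error term at most $\varepsilon pN$. An $\alpha$-approximate median then yields a $(1+\varepsilon)\alpha$-approximate partition.
\end{proof}

\section{Hausdorff distance}\label{sec:haus}

In this section $T_1$ and $T_2$ have the same $n$ taxa. It is shown in~\cite{BDF} that $\dH$ and $d^{(p)}$ are within a constant factor of each other when $|\UnRes|=O(d^{(1)})$, and the general case is left open. Some assumption is needed.

\begin{proposition}\label{prop:inequiv}
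There are trees with $\dH=\Omega(n)\cdot d^{(1)}>0$.
\end{proposition}

\begin{proof}
Let $T_1$ be a fan, and let the only internal edge of $T_2$ cut off $\{a,b\}$. Then $d^{(1)}=\binom{n-2}{q-2}$. Let $t_1$ be a caterpillar with $a$ and $b$ at opposite ends. For every $(q-1)$-set $W$ of other taxa, compare the topologies of $W\cup\{a\}$ and $W\cup\{b\}$, identifying $a$ with $b$. They differ in $t_1$ and agree in every $t_2\in\FullRef(T_2)$. Hence $\dH\ge\binom{n-2}{q-1}$.
\end{proof}

The example suggests what is missing: two trees can leave the same $q$-set unresolved, yet tie it to different sets of taxa. The \emph{branches} at a node are the leaf sets of its child subtrees in the rooted case, and of the components left by deleting it in the unrooted case. If $X$ is unresolved in $T_j$, there is a unique node at which the members of $X$ lie in $q$ different branches. Let $B_j^X(a)$ be the branch containing $a\in X$. Define
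\[
\Psi_j=\sum_{X\in\UnRes}\Bigl(1-\prod_{a\in X}\frac{|B_1^X(a)\cap B_2^X(a)|}{|B_j^X(a)|}\Bigr),\qquad\Phi=d^{(1)}+\max\{\Psi_1,\Psi_2\}.
\]
The number $\Phi$ is computable in polynomial time.

\begin{theorem}\label{thm:haus}
For all $T_1,T_2$, we have $\dH\le\Phi\le(5q+3)\,\dH$.
\end{theorem}

\begin{proof}
Let $t_1\in\FullRef(T_1)$. At each unresolved node of $T_2$, pick an independent uniform representative from each branch, and resolve the node as $t_1$ resolves the representatives. Call the result $t_2$. Let $X\in\UnRes$. If, for every $a\in X$, the representative of $B_2^X(a)$ lies in $B_1^X(a)$, then $t_2|X=t_1|X$. Outside $\UnRes$, the two trees differ on at most $d^{(1)}(T_1,T_2)$ sets. So the expected value of $d(t_1,t_2)$ is at most $d^{(1)}+\Psi_2$. This bounds $H_{12}$, and by symmetry $\dH\le\Phi$.

For the other inequality, obtain $t_1$ by resolving each node of $T_1$ with a uniformly random fully resolved tree on its branches. The restriction of such a tree to a subset of the branches is again uniform. Each set in $\Res_2$ then disagrees with $T_2$ with probability $2/3$. So $H_{12}\ge|\DiffRes|+\frac23|\Res_2|$, as in~\cite{BDF}, and by symmetry $d^{(1)}\le3\dH$.

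A \emph{swap} consists of a set $X$ unresolved in $T_2$, a taxon $a\in X$, and a taxon $a'\in B_2^X(a)$. It has weight $1/|B_2^X(a)|$ and produces the set $X'$ in which $a'$ replaces $a$. Every $t_2\in\FullRef(T_2)$ gives $X$ and $X'$ the same topology, when $a'$ is identified with $a$. Call the swap \emph{bad} if $t_1$ does not. For a bad swap, $t_1$ and $t_2$ differ on $X$ or on $X'$. Each set occurs as $X$ in swaps of total weight at most $q$, and likewise as $X'$. So the bad swaps have total weight at most $2q\,d(t_1,t_2)$ for every $t_2$, and hence at most $2qH_{12}$.

Suppose $X\in\UnRes$ and $a'\notin B_1^X(a)$. If $X'$ is resolved in $T_1$, the swap is bad with probability $2/3$. Otherwise $X\cup\{a'\}$ meets $q+1$ different branches at one node of $T_1$. Whatever the topology of $X$, the taxon $a'$ is attached to a uniform one of its five edges (counting a root edge if $q=3$). Two of these make the swap bad, so the probability is $2/5$. The expected weight of the bad swaps is thus at least
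\[
\frac25\sum_{X\in\UnRes}\sum_{a\in X}\Bigl(1-\frac{|B_1^X(a)\cap B_2^X(a)|}{|B_2^X(a)|}\Bigr)\ge\frac25\Psi_2.
\]
Therefore $\Psi_2\le5qH_{12}$. By symmetry $\Psi_1\le5qH_{21}$, and the theorem follows.
\end{proof}

The factor in Theorem~\ref{thm:haus} cannot be brought arbitrarily close to $1$ by any polynomial-time algorithm, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:haus-hard}
There is an $\varepsilon>0$ such that it is NP-hard to approximate Hausdorff triplet distance, or Hausdorff quartet distance, within a factor $1+\varepsilon$.
\end{theorem}

\begin{proof}
Take a graph with $m$ edges and no isolated vertices. Let $\kappa$ be the largest number of edges whose ends get different colors in a $3$-coloring of the vertices. Then $\kappa\ge2m/3$, and $\kappa$ is NP-hard to approximate within some constant greater than $1$~\cite{KKLP97}.

The \emph{light} taxa are the $2m$ incident vertex--edge pairs and a set $W$ of $2m$ further taxa. The other taxa form sets $Z_1,\dots,Z_{q-1}$ of size $M$. Each $Z_j$ carries a fixed fully resolved rooted tree, which is a subtree of both $T_1$ and $T_2$. Both trees have a central node, the root if $q=3$, with the following branches.
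\begin{itemize}
\item In $T_1$: each $Z_j$; each single taxon of $W$; and, for each vertex, the pairs containing it.
\item In $T_2$: each $Z_j$ with $j\ge2$; one branch in which $Z_1$ and $W$ are sibling subtrees; and, for each edge, the two pairs containing it.
\end{itemize}
The remaining subtrees are arbitrary.

In a full refinement, a light taxon forms one of three topologies with a transversal of the sets $Z_j$. Call this its \emph{color}; it does not depend on the transversal. The refinements of $T_1$ realize exactly the colorings that are constant on the pairs of each vertex. Those of $T_2$ realize exactly the colorings that are constant on the pairs of each edge and give all of $W$ one prescribed color.

A $q$-set with two taxa in the same $Z_j$ has the same topology in all refinements of both trees. There are $O(m^qM^{q-2})$ sets with two or more light taxa. Every other $q$-set is a transversal plus one light taxon. So $d(t_1,t_2)$ is $M^{q-1}$ times the number of light taxa colored differently, plus $O(m^qM^{q-2})$. For a polynomially large $M$, this error is below $M^{q-1}/2$.

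Against a coloring from $T_1$, the best coloring from $T_2$ differs on one pair for each edge with differently colored ends, and on each taxon of $W$ without the prescribed color. The maximum of this count is $\kappa+2m$. Against a coloring from $T_2$, the tree $T_1$ can match all of $W$, so the count is at most $2m$. Hence $\lfloor\dH/M^{q-1}\rfloor=\kappa+2m$. Since $2m\le3\kappa$, approximating $\dH$ within $1+\varepsilon$ approximates $\kappa$ within $1+O(\varepsilon)$.
\end{proof}

\section{Discussion}

Treating polytomies as missing information takes aggregation outside the reach of metric arguments, but a logarithmic guarantee is still attainable. Missing taxa cost a further factor polynomial in $\log n$ and the number of taxon sets. Several gaps remain. For a single taxon set, our lower bound is only superconstant, and it is conditional on the Small-Set Expansion Hypothesis. By Theorem~\ref{thm:local}, any better way of finding coherent sets would improve the upper bound, and $O(\sqrt{\log n})$ is a natural target. We have no reason to think that the factor $k^3$ is optimal. Finally, our result for unrooted supertrees needs many common taxa. Some restriction is necessary, since deciding whether $\OPT=0$ is NP-complete in general, but we do not know whether a fixed number of unrooted trees always admits a polylogarithmic approximation.

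\end{document}
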